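\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[mathscr]{eucal}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\scrD}{\mathscr{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\oG}{\overline{\Gamma}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Acoustic scattering by sound-hard planar screens:\\ optimal wavenumber-explicit coercivity estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the coercivity constant $\gamma_k$ of the acoustic hypersingular operator on an arbitrary bounded open planar screen of diameter $L$, at wavenumber $k$. In three dimensions Chandler-Wilde and Hewett proved that $\gamma_k\geq c(kL)^{-2/3}$ for large $kL$, and conjectured that the correct exponent is $-1/2$. We prove this conjecture by means of an explicit inequality which holds in every dimension and for every $k>0$, and whose leading constant is best possible. We identify the high frequency limit of $k^{1/2}\gamma_k$, for a large class of screens, in terms of eigenvalue problems on lines, and we show that for a fractal screen the limit need not exist. For convex screens we find the order of $\gamma_k$ uniformly in the shape and the wavenumber. Finally we show that in three dimensions, up to a logarithm, the diameter can be replaced by the largest measure of a linear section of the screen.
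\end{abstract}

\section{Introduction}
\label{sec:Intro}
Our subject is the scattering by a flat sound-hard screen of waves governed by the Helmholtz equation
\begin{equation}\label{eq:he}
\Delta u+k^2u=0,
\end{equation}
with wavenumber $k>0$. The screen $\Gamma$ is a non-empty, bounded, relatively open subset of the hyperplane $\{x_n=0\}$ in $\R^n$, which we identify with $\R^d$, $d:=n-1$. Nothing is assumed about $\partial\Gamma$. For such screens, and $n=2,3$, the following well-posed formulation was given by Chandler-Wilde and Hewett \cite[\S3.3]{CWH14}. (Square brackets denote jumps across the hyperplane; the function spaces are recalled in \S\ref{sec:Prelim}.)

\begin{defn}[Sound-hard screen problem]
For data $g\in H^{-1/2}(\Gamma)$, we seek an outgoing solution $u$ of \eqref{eq:he} in $\R^n\setminus\oG$, of locally finite energy, with $\partial u/\partial x_n=g$ on $\Gamma$, $[\partial u/\partial x_n]=0$ and $[u]\in\tilde H^{1/2}(\Gamma)$.
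\end{defn}

The solution is a double layer potential whose density $[u]$ solves $T_k[u]=g$, where $T_k:\tilde H^{1/2}(\Gamma)\to H^{-1/2}(\Gamma)$ is the hypersingular operator. By \cite[Theorem 4.1]{CWH14} its sesquilinear form is
\begin{equation}\label{eq:b}
b(\phi,\psi)=\frac{\ri}{2}\int_{\R^d}Z(\xi)\hat\phi(\xi)\overline{\hat\psi(\xi)}\,\rd\xi,\qquad
Z(\xi):=\begin{cases}\sqrt{k^2-|\xi|^2},&|\xi|\leq k,\\ \ri\sqrt{|\xi|^2-k^2},&|\xi|>k.\end{cases}
\end{equation}
We use \eqref{eq:b} to define $b$ on all of $H^{1/2}(\R^d)$, and to define $T_k$ for every $n\geq2$. The quantity we study is the \emph{coercivity constant}
\begin{equation}\label{eq:gamma}
\gamma_k(\Gamma):=\inf_{0\neq\phi\in\tilde H^{1/2}(\Gamma)}\frac{|b(\phi,\phi)|}{\|\phi\|^2_{H^{1/2}_k}},\qquad
\|\phi\|^2_{H^s_k}:=\int_{\R^d}(k^2+|\xi|^2)^s|\hat\phi(\xi)|^2\,\rd\xi.
\end{equation}
We write $\gamma_k(\oG)$ for the same infimum over the possibly larger space $H^{1/2}_{\oG}$, so that $\gamma_k(\oG)\leq\gamma_k(\Gamma)$. Throughout, $L:=\diam\Gamma$.

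\subsection{Main results and outline of the paper}

To our knowledge the best available estimate is that of \cite[Theorem 6.2]{CWH14} and \cite[Theorem 1.9]{CWH15}: for $kL\geq c_0>0$,
\begin{equation}\label{eq:old}
\gamma_k(\Gamma)\geq C(c_0)\,(kL)^{\beta},\qquad \beta=-\tfrac12\ \ (n=2),\qquad \beta=-\tfrac23\ \ (n=3).
\end{equation}
It is conjectured in \cite[\S1.1]{CWH15} that one can take $\beta=-1/2$ also when $n=3$. We go beyond \eqref{eq:old} in three ways:
\begin{enumerate}[(i)]
\item we prove the conjecture, for all $n$ and all $k>0$, with the optimal leading constant;
\item we describe how the high frequency behaviour of $\gamma_k$ depends on the shape of $\Gamma$;
\item for $n=3$ we give a bound which does not involve the diameter at all.
\end{enumerate}

The constants come from a one-dimensional problem. Let
\[
\cE(g):=\int_\R|t|^{1/2}|\hat g(t)|^2\,\rd t,\qquad \lambda(E):=\inf_{g\neq0}\frac{\cE(g)}{\|g\|^2_{L^2}},
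\]
where $g$ ranges over $\scrD(E)=C_0^\infty(E)$ if $E\subset\R$ is open, and over $H^{1/4}_E$ if $E$ is compact, with $\inf\emptyset=\infty$. Thus $\lambda_0:=\lambda((0,1))$ is the first Dirichlet eigenvalue of $(-\rd^2/\rd x^2)^{1/4}$ on the unit interval. The value $\lambda((-1,1))\approx0.970$ in \cite[Table 1]{Kw} gives $\lambda_0\approx1.372$; no proof below uses this number.

\begin{thm}\label{thm:main}
For every $n\geq2$, every screen $\Gamma$ and every $k>0$,
\begin{equation}\label{eq:main}
\frac1{\gamma_k(\Gamma)}\leq\frac1{\gamma_k(\oG)}\leq\frac{2\sqrt2}{\lambda_0}\sqrt{kL+4\pi}+4\sqrt2 .
\end{equation}
In no dimension can the coefficient $2\sqrt2/\lambda_0\approx2.06$ be reduced.
\end{thm}

For convex screens, however thin, this leads to a two-sided estimate.

\begin{thm}\label{thm:convex}
Let $\Gamma$ be convex, and let $W$ be the least width of a slab in $\R^d$ containing it. There are $c,C>0$, depending only on $n$, such that, for all $k>0$,
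\[
c\big(1+\min\{\sqrt{kL},kW\}\big)\leq\|T_k^{-1}\|\leq\frac1{\gamma_k(\Gamma)}\leq C\big(1+\min\{\sqrt{kL},kW\}\big).
\]
\end{thm}

Turning to (ii), for open or compact $E\subset\R^d$ we put
\[
\Lambda(E):=\inf_\ell\lambda(E\cap\ell),
\]
the infimum being over all lines $\ell\subset\R^d$, each identified isometrically with $\R$.

\begin{thm}\label{thm:limit}
For every $n\geq2$ and every screen $\Gamma$,
\begin{equation}\label{eq:limit}
\Lambda(\oG)\leq\liminf_{k\to\infty}\sqrt{8k}\,\gamma_k(\Gamma)\leq\limsup_{k\to\infty}\sqrt{8k}\,\gamma_k(\Gamma)\leq\Lambda(\Gamma).
\end{equation}
In particular, if $\Gamma$ contains line segments of length arbitrarily close to $L$, then
\begin{equation}\label{eq:asymp}
\gamma_k(\Gamma)\sim\frac{\lambda_0}{2\sqrt2}\,(kL)^{-1/2},\qquad k\to\infty.
\end{equation}
\end{thm}

Formula \eqref{eq:asymp} covers all convex screens and the Koch snowflake. Other cases in which $\Lambda(\oG)=\Lambda(\Gamma)$ are listed in Remark \ref{rem:equal}. One might hope that the limit always exists, but this is false, and both bounds in \eqref{eq:limit} can be attained by a single fractal screen.

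\begin{thm}\label{thm:example}
For every $n\geq2$ and $A>0$ there is a screen $\Gamma$ of diameter $1$ with
\[
\liminf_{k\to\infty}\sqrt{8k}\,\gamma_k(\Gamma)=\Lambda(\oG)=\lambda_0,\qquad
\limsup_{k\to\infty}\sqrt{8k}\,\gamma_k(\Gamma)=\Lambda(\Gamma)\geq A.
\]
\end{thm}

Theorem \ref{thm:limit} suggests that it is the linear sections of $\Gamma$ that matter, rather than its diameter. Our last result confirms this uniformly in $k$ and $\Gamma$.

\begin{thm}\label{thm:xray}
Let $n=3$. Let $X:=\sup_\ell|\Gamma\cap\ell|$, where $|\cdot|$ is one-dimensional measure, and let $M\leq\infty$ be the supremum over $\ell$ of the number of components of $\Gamma\cap\ell$. There is an absolute constant $c>0$ such that, for all $k>0$,
\begin{equation}\label{eq:xray}
\gamma_k(\Gamma)\geq c\,\Big(1+kX\log\big(2+\min\{kX,M\}\big)\Big)^{-1/2}.
\end{equation}
\end{thm}

The example of a disc shows that \eqref{eq:xray} is sharp apart from the logarithm. We do not know whether the logarithm can be removed.

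After fixing notation in \S\ref{sec:Prelim}, we prove \eqref{eq:main} and Theorem \ref{thm:convex} in \S\ref{sec:Tk}. Theorems \ref{thm:limit} and \ref{thm:example} are proved in \S\ref{sec:Limit}; the optimality claimed in Theorem \ref{thm:main} follows from \eqref{eq:asymp}. Theorem \ref{thm:xray} is proved in \S\ref{sec:Xray}, which is independent of \S\ref{sec:Tk} and \S\ref{sec:Limit}.

\subsection{Motivation and background}

Since $\|T_k\|\leq1/2$, C\'ea's lemma shows that every Galerkin discretisation of $T_k[u]=g$ is quasi-optimal with constant $1/(2\gamma_k(\Gamma))$. Theorem \ref{thm:main} lowers the bound on this constant in three dimensions from $O((kL)^{2/3})$ to about $1.03\sqrt{kL+4\pi}+2.83$. It also determines the growth of the condition number of $T_k$ (Remark \ref{rem:cond}). Theorem \ref{thm:xray} is aimed at prefractal screens, for which $X$ may be far smaller than $L$. For instance, the $j$th prefractal ($j\geq1$) of the unit Cantor dust with contraction ratio $\alpha<1/2$ has $L=\sqrt2$, $X\leq\sqrt2(2\alpha)^j$ and $M\leq2^{j+1}$, so that $1/\gamma_k\leq C(1+kj(2\alpha)^j)^{1/2}$.

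Coercivity of $T_k$ for real $k$ is due to Ha-Duong \cite{HD}, who obtained \eqref{eq:old} for $n=3$ with $\beta=-1$. Like him, and like \cite{CWH14,CWH15}, we start from inequality \eqref{eq:bI} below. This reduces the problem to showing that $\hat\phi$ cannot concentrate near the sphere $|\xi|=k$. Modulated bump functions are used in \cite{CWH14,CWH15} to test sharpness, and we use them for the same purpose. For recent wavenumber-explicit estimates in the sound-soft case see \cite{CWS}.

Non-concentration near a sphere is a classical theme in harmonic analysis, and we borrow from that literature. The exponent $-1/2$, though not the optimal constant, can also be deduced from the trace inequality of Agmon and H\"ormander \cite{AH}. In \S\ref{sec:Limit} we convolve with modulated bumps, argue on lines, and then average over directions; this device is used by Green, Jaye and Mitkovski \cite{GJM} to prove an uncertainty principle for annuli. The set in Theorem \ref{thm:example} is built by repeated multiplication with periodic bumps, in the manner of Kaufman \cite{Ka}. Lemma \ref{lem:tubes}, on which Theorem \ref{thm:xray} rests, is an inequality of Mizohata--Takeuchi type. Its closest relative is the estimate of Carbery, Iliopoulou and Wang \cite{CIW}, which would give \eqref{eq:xray} with an arbitrarily small power of $kX$ in place of the logarithm. The Mizohata--Takeuchi conjecture itself is false \cite{Ca}, although Hao, Wang and Zhang \cite{HWZ} have proved it in the plane for indicator weights of bounded complexity, a setting akin to that of bounded $M$. Our proof uses the biorthogonality argument of Fefferman and C\'ordoba \cite{Fe}, a Whitney decomposition as in \cite{TVV}, and localisation to boxes of the kind used in \cite{GWZ}.

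\section{Sobolev spaces and Fourier representations}
\label{sec:Prelim}

We use the unitary Fourier transform, and write $\|\cdot\|$ for the $L^2$ norm of a function. For open $\Omega\subset\R^d$, $\tilde H^s(\Omega)$ is the closure of $\scrD(\Omega)$ in $H^s(\R^d)$, and $H^s(\Omega)$ is the space of restrictions to $\Omega$ with the quotient norm. For closed $F$, $H^s_F$ consists of the elements of $H^s(\R^d)$ supported in $F$. Operator norms refer to the $k$-dependent norms in \eqref{eq:gamma}, for which $H^{-1/2}(\Gamma)$ is isometrically the dual of $\tilde H^{1/2}(\Gamma)$ \cite[Theorem 2.1]{CWH14}. The letters $c$ and $C$ denote positive constants whose values may vary.

For $\phi\in H^{1/2}(\R^d)$ let
\[
I(\phi):=\int_{\R^d}|Z|\,|\hat\phi|^2\,\rd\xi=I^-(\phi)+I^+(\phi),\qquad J(\phi):=\|\phi\|^2_{H^{1/2}_k},
\]
where $I^-$ and $I^+$ are the contributions of $|\xi|<k$ and $|\xi|>k$. Then $2b(\phi,\phi)=\ri I^-(\phi)-I^+(\phi)$, so that
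\begin{equation}\label{eq:bI}
|b(\phi,\phi)|\geq\frac{I(\phi)}{2\sqrt2}.
\end{equation}
Also $|b(\phi,\psi)|\leq\frac12I(\phi)^{1/2}I(\psi)^{1/2}$, and
\begin{equation}\label{eq:IJ}
|Z|\leq(k^2+|\xi|^2)^{1/2}\leq|Z|+\sqrt2k,\qquad\text{whence}\qquad I(\phi)\leq J(\phi)\leq I(\phi)+\sqrt2k\|\phi\|^2.
\end{equation}
The ratio $I/J$ is unchanged by rigid motions, and by replacing $(k,\phi)$ with $(k/t,\phi(\cdot/t))$, $t>0$.

If $g\in L^2(\R)$ is supported in an interval of length $r$, then, by Cauchy--Schwarz,
\begin{equation}\label{eq:sup}
|\hat g(t)|^2\leq\frac r{2\pi}\|g\|^2,\qquad t\in\R.
\end{equation}
Hence $\lambda_0\geq(2\pi)^{-1}\int_{-\pi}^\pi|t|^{1/2}\,\rd t=2\sqrt\pi/3>0$. By scaling, $\lambda(rE)=r^{-1/2}\lambda(E)$. If $E$ is a finite union of compact intervals and points, then $\lambda(E)=\lambda(\operatorname{int}E)$, by \cite[Theorem 3.29]{McL}. In particular, modulating $g$, we have
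\begin{equation}\label{eq:1d}
\int_\R|t-t_0|^{1/2}|\hat g(t)|^2\,\rd t\geq\frac{\lambda_0}{\sqrt r}\int_\R|\hat g(t)|^2\,\rd t,\qquad t_0\in\R,
\end{equation}
whenever $g\in H^{1/4}(\R)$ is supported in an interval of length $r$.

\section{$k$-explicit analysis of $T_k$}
\label{sec:Tk}

We shall apply \eqref{eq:1d} on each line through the origin in frequency space. Such a line meets the sphere $|\xi|=k$ twice. The following multiplier separates the two points without any loss in the leading constant. Let $\sigma(s):=(\sin\pi s)^2/(\pi s)^2$, and recall that
\begin{equation}\label{eq:sigma}
\sigma(s)=\prod_{j\geq1}(1-s^2/j^2)^2,\qquad\sum_{j\in\Z}\sigma(s+j)=1.
\end{equation}

\begin{lem}\label{lem:mult}
For $\nu\in\{0,1\}$ let $\alpha:=\nu/2+1/8$ and
\[
Q(t):=2^{1/4}\big(1+\alpha(t-1)\big)\sigma(t-1),\qquad p(t):=Q(t)^2/|t|^\nu.
\]
Then $Q$ is the Fourier transform of a bounded function supported in $[-2\pi,2\pi]$, and, for all real $t\neq0$,
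\begin{align}
p(t)|t-1|^{1/2}+p(-t)|t+1|^{1/2}&\leq|t^2-1|^{1/2},\label{eq:p1}\\
(1+t^2)^{1/2}&\leq p(t)+p(-t)+2|t^2-1|^{1/2}.\label{eq:p2}
\end{align}
\end{lem}

\begin{proof}
The first claim holds because $\sigma$ is the Fourier transform of a tent function on $[-2\pi,2\pi]$. Write $s=t-1$. We claim that
\begin{equation}\label{eq:p3}
(1+\alpha s)^2\sigma(s)\leq|1+s|^\nu|1+s/2|^{1/2}.
\end{equation}
There are three cases.
\begin{itemize}
\item If $|s|\leq1$ then $\sigma(s)\leq(1-s^2)^\nu(1-s^2/4)^{1/2}$ by \eqref{eq:sigma}. So \eqref{eq:p3} follows from
\[
(1+\alpha s)^2(1-s)^\nu(1-s/2)^{1/2}\leq\re^{(2\alpha-\nu-1/4)s}=1.
\]
\item If $s\geq1$ then the left side of \eqref{eq:p3} is at most $4/\pi^2$, and the right side exceeds $1$.
\item If $s\leq-1$ then $|1+\alpha s|\leq|s|$, so the left side is at most $y^2$, where $y:=|\sin\pi s|/\pi$. Since $y\leq\min\{1/2,|1+s|,|2+s|\}$, we have $y^2\leq|1+s|^\nu|2+s|^{1/2}2^{-1/2}$.
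\end{itemize}
Now \eqref{eq:p3} says that $p(t)\leq|t+1|^{1/2}\sigma(t-1)$. Thus the left side of \eqref{eq:p1} is at most $|t^2-1|^{1/2}(\sigma(t-1)+\sigma(t+1))$, and \eqref{eq:p1} follows from \eqref{eq:sigma}.

In \eqref{eq:p2} we may assume that $t>0$. If $|s|\geq3/10$ then $t^2\leq3/5$ or $t^2\geq5/3$, so that $1+t^2\leq4|t^2-1|$, which suffices. If $|s|\leq3/10$ then
\[
\frac{(1+\alpha s)^2}{(1+s)^\nu}\geq1+\frac{s}{4(1+\nu s)}\geq1-\frac{|s|}2,\qquad
\sigma(s)^2\geq\Big(1-\frac{\pi^2s^2}6\Big)^4\geq1-\frac{2\pi^2s^2}{3}\geq1-2|s|.
\]
Hence $p(t)\geq\sqrt2(1-5|s|/2)$. As $(1+t^2)^{1/2}\leq\sqrt2+|s|$, we get $(1+t^2)^{1/2}-p(t)\leq4.6|s|$. On the other hand $2|t^2-1|^{1/2}=2|s|^{1/2}(2+s)^{1/2}\geq2(17/3)^{1/2}|s|\geq4.7|s|$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
By scaling we may take $k=1$. By \eqref{eq:bI} it is enough to show that
\begin{equation}\label{eq:goal}
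J(\phi)\leq(\mu^{-1}+2)I(\phi),\qquad\mu:=\lambda_0(L+4\pi)^{-1/2},
\end{equation}
whenever $\phi\in H^{1/2}(\R^d)$ and $\diam\supp\phi\leq L$. Since $\mu$ is continuous in $L$, mollification allows us to assume that $\phi$ is smooth.

Write $d-1=2m+\nu$, with $m$ an integer and $\nu\in\{0,1\}$. For a unit vector $\omega$ let $F_\omega(t):=t^m\hat\phi(t\omega)$, $t\in\R$. Up to a constant factor, $F_\omega$ is the Fourier transform of the $m$th derivative of $y\mapsto\int_{x\cdot\omega=y}\phi$, a smooth function supported in an interval of length $L$. So $Q(\pm t)F_\omega(t)$ is the transform of a smooth function supported in an interval of length $L+4\pi$, and \eqref{eq:1d} gives
\[
\mu\int_\R p(\pm t)\,|t|^\nu|F_\omega|^2\,\rd t\leq\int_\R p(\pm t)|t\mp1|^{1/2}\,|t|^\nu|F_\omega|^2\,\rd t.
\]
We add these two inequalities and use \eqref{eq:p1} and \eqref{eq:p2}. Since $|t|^\nu|F_\omega|^2=|t|^{d-1}|\hat\phi(t\omega)|^2$, the result is
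\[
\int_\R(1+t^2)^{1/2}|\hat\phi(t\omega)|^2|t|^{d-1}\,\rd t\leq(\mu^{-1}+2)\int_\R|t^2-1|^{1/2}|\hat\phi(t\omega)|^2|t|^{d-1}\,\rd t.
\]
Integrating over $\omega$ (summing over $\omega=\pm1$ if $d=1$) gives \eqref{eq:goal}.
\end{proof}

Theorem \ref{thm:convex} needs two further estimates.

\begin{lem}\label{lem:box}
Let $\Gamma$ be any screen and $k>0$.
\begin{enumerate}[(i)]
\item If $\Gamma$ lies in a slab of width $W$, then $1/\gamma_k(\Gamma)\leq2\sqrt2+8kW$.
\item If $\Gamma$ contains a box with sides $r,\rho,\ldots,\rho$, where $\rho\leq r$, then
\[
\|T_k^{-1}\|^{-1}\leq C\big((kr)^{-1/2}+(k\rho)^{-1}\big),
\]
with $C$ depending only on $n$.
\end{enumerate}
\end{lem}

\begin{proof}
We write $x=(x_1,x')$ and $\xi=(\xi_1,\xi')$.

(i) Let the slab be $0<x_1<W$, and let $\phi\in\scrD(\Gamma)$. For fixed $\xi'$, the condition $|Z|\leq1/W$ confines $\xi_1^2$ to an interval of length $2/W^2$, and so confines $\xi_1$ to a set of measure at most $2\sqrt2/W$. By \eqref{eq:sup} this set carries at most the fraction $\sqrt2/\pi<1/2$ of $\int|\hat\phi(\xi_1,\xi')|^2\,\rd\xi_1$. Hence $I(\phi)\geq\|\phi\|^2/(2W)$, and we conclude by \eqref{eq:IJ} and \eqref{eq:bI}.

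(ii) Let the box be $(0,r)\times(0,\rho)^{d-1}$. Fix $0\neq f\in\scrD((0,1)^d)$ and put $\phi(x):=\re^{\ri kx_1}f(x_1/r,x'/\rho)$. For $\xi=ke_1+\eta$ we have $|Z|^2\leq2k|\eta_1|+|\eta|^2$. Therefore
\[
\|T_k\phi\|^2_{H^{-1/2}_k(\Gamma)}\leq\frac1{4k}\int_{\R^d}|Z|^2|\hat\phi|^2\,\rd\xi\leq\frac Ck\Big(\frac kr+\frac1{\rho^2}\Big)\|\phi\|^2,
\]
while $J(\phi)\geq k\|\phi\|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:convex}]
The middle inequality is the Lax--Milgram lemma, and the last follows from \eqref{eq:main} and Lemma \ref{lem:box}(i). By John's ellipsoid theorem $\Gamma$ contains a ball of radius $W/(2d)$. Some point of $\oG$ is at distance at least $L/2$ from its centre. By convexity, $\Gamma$ contains a box as in Lemma \ref{lem:box}(ii) with $r=L/4$ and $\rho=cW$. That lemma, together with $\|T_k^{-1}\|\geq\|T_k\|^{-1}\geq2$, gives the first inequality.
\end{proof}

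\begin{rem}\label{rem:cond}
Testing with $\re^{\ri yx_1}f(x)$, where $f\in\scrD(\Gamma)$ and $y\to\infty$, shows that $\|T_k\|=1/2$. Every screen contains a box. So, by \eqref{eq:main} and Lemma \ref{lem:box}(ii), the condition number $\|T_k\|\,\|T_k^{-1}\|$ of every fixed screen is of exact order $k^{1/2}$ as $k\to\infty$.
\end{rem}

\section{The high frequency limit}
\label{sec:Limit}

\subsection{Reduction to lines}

\begin{lem}\label{lem:lower}
Let $F\subset\R^d$ be compact and $0<\theta<\Lambda(F)$. Then, for all sufficiently large $k$,
\[
k^{1/2}I(\phi)\geq\theta J(\phi),\qquad\phi\in H^{1/2}_F.
\]
\end{lem}

\begin{proof}
Fix $\delta>0$ such that $\theta_1:=\theta+3\delta<\Lambda(F)$, and let $F^\eps$ be the closed $\eps$-neighbourhood of $F$.

\emph{Step 1: $\Lambda(F^\eps)\geq\theta_1$ for small $\eps$.} Otherwise there are points $y_j\in F^{1/j}$, unit vectors $\omega_j$, and functions $g_j$ supported in $\{t:y_j+t\omega_j\in F^{1/j}\}$, with $\|g_j\|=1$ and $\cE(g_j)<\theta_1$. The supports are uniformly bounded. By Rellich's theorem, along a subsequence, $y_j\to y$, $\omega_j\to\omega$, and $g_j\to g$ in $L^2$ and weakly in $H^{1/4}$. Then $\|g\|=1$, $\cE(g)\leq\theta_1$ and $\supp g\subset\{t:y+t\omega\in F\}$, contradicting $\theta_1<\Lambda(F)$.

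\emph{Step 2: averaging over directions.} Take a radial $\chi\geq0$ in $\scrD(\R^d)$, supported in the unit ball, and put
\[
V(s):=\int_{\R^{d-1}}|\hat\chi(s,\eta)|^2\,\rd\eta=\frac1{2\pi}\int_{\R^{d-1}}\Big|\int_\R\re^{-\ri sx_1}\chi(x)\,\rd x_1\Big|^2\rd x'.
\]
(If $d=1$, the variables $\eta$ and $x'$ are absent.) Normalise $\chi$ so that $V(0)=1$; then $0\leq V\leq1$. Fix $\eps$ so small that Step 1 applies and $\theta_1(1-V(\eps s))\leq\delta$ for $|s|\leq\theta_1^2$. The bounded function $P(s):=V(\eps s)(|s|^{1/2}-\theta_1)$ then satisfies
\begin{equation}\label{eq:P}
P(s)\leq|s|^{1/2}-\theta-2\delta,\qquad s\in\R.
\end{equation}

Let $\phi\in H^{1/2}_F$. For a unit vector $\omega$, the function $\phi_\omega$ with transform $\hat\chi(\eps(\xi-k\omega))\hat\phi(\xi)$ is smooth and supported in $F^\eps$. We apply Step 1 to the restriction of $\re^{-\ri k\omega\cdot x}\phi_\omega$ to each line parallel to $\omega$, integrate over these lines using Plancherel's theorem, and then integrate over $\omega$. This gives
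\begin{equation}\label{eq:Pk}
\int_{\R^d}P_k|\hat\phi|^2\,\rd\xi\geq0,\qquad
P_k(\xi):=(\eps k)^{d-1}\int_{|\omega|=1}\big(|\xi\cdot\omega-k|^{1/2}-\theta_1\big)\,|\hat\chi(\eps(\xi-k\omega))|^2\,\rd\omega.
\end{equation}

\emph{Step 3: $P_k(\xi)-P(|\xi|-k)\to0$ as $k\to\infty$, uniformly in $\xi$.} Since $P_k$ is radial, take $\xi=(k+s)e_1$ with $s\geq-k$. We regard $P_k$ as an integral over the points $k\omega=(k\omega_1,\eta)$ of the sphere of radius $k$, and compare it with
\[
P(s)=\eps^{d-1}\int_{\R^{d-1}}\big(|s|^{1/2}-\theta_1\big)|\hat\chi(\eps s,-\eps\eta)|^2\,\rd\eta.
\]
Fix $R\geq1$ and let $k\geq2R$. Unless $|s|\leq R$, $|\eta|\leq R$ and $\omega_1>0$, we have $|\xi-k\omega|\geq R$. The integrand in \eqref{eq:Pk} decays faster than any power of $|\xi-k\omega|$, because $|\xi\cdot\omega-k|\leq|\xi-k\omega|$. Also the sphere has measure at most $Cr^{d-1}$ in any ball of radius $r$. So the excluded region contributes $O(1/R)$ to $P_k$, uniformly in $k$ and $s$. Likewise the region $\max\{|s|,|\eta|\}>R$ contributes $O(1/R)$ to $P(s)$. In the remaining region
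\[
\xi-k\omega=(s,-\eta)+O(R^2/k),\qquad\xi\cdot\omega-k=s+O(R^2/k),
\]
and the surface element is $(1+O(R^2/k^2))\,\rd\eta$. The claim follows on letting $k\to\infty$ and then $R\to\infty$.

\emph{Step 4: conclusion.} By \eqref{eq:IJ},
\[
\frac{k^{1/2}I(\phi)-\theta J(\phi)}{\sqrt2k}\geq\int_{\R^d}Y_k|\hat\phi|^2\,\rd\xi,\qquad
Y_k(\xi):=\Big(1-\frac\theta{\sqrt k}\Big)\Big(\frac{|\xi|+k}{2k}\Big)^{1/2}|s|^{1/2}-\theta,
\]
where $s=|\xi|-k$. For large $k$ we have $Y_k\geq\frac12|s|^{1/2}-\theta$, and the $P_k$ are uniformly bounded. So $Y_k\geq P_k$ for $|s|\geq R_0$, with $R_0$ independent of $k$. On $|s|\leq R_0$ we have $Y_k\to|s|^{1/2}-\theta$ uniformly. By \eqref{eq:P} and Step 3, $Y_k\geq P_k$ there too once $k$ is large. Now apply \eqref{eq:Pk}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:limit}]
The first inequality in \eqref{eq:limit} follows from \eqref{eq:bI} and Lemma \ref{lem:lower} with $F=\oG$.

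For the last, take a line $\ell$ meeting $\Gamma$, which we may assume is the $x_1$-axis, and a real $g\in\scrD(\Gamma\cap\ell)$ with $\|g\|=1$. Real functions suffice to compute $\lambda$, since $\cE(g)=\cE(\operatorname{Re}g)+\cE(\operatorname{Im}g)$. Choose a smooth $h$ with $\|h\|=1$, supported so near $0$ that $f(x):=g(x_1)h(x')$ lies in $\scrD(\Gamma)$. Let $\phi_k:=\re^{\ri kx_1}f$. For $\xi=ke_1+\eta$ we have $(|\xi|^2-k^2)/k=2\eta_1+|\eta|^2/k$. Since $|\hat g|$ is even, dominated convergence gives $k^{-1/2}I^\pm(\phi_k)\to\cE(g)/\sqrt2$, and so
\begin{equation}\label{eq:test}
k^{-1/2}|b(\phi_k,\phi_k)|\to\tfrac12\cE(g),\qquad k^{-1}J(\phi_k)\to\sqrt2,\qquad I(\phi_k)=O(k^{1/2}).
\end{equation}
Thus $\limsup\sqrt{8k}\,\gamma_k(\Gamma)\leq\cE(g)$, and we take the infimum over $g$ and $\ell$.

Finally, $\Lambda(\oG)\geq\lambda_0L^{-1/2}$ always holds, and $\Lambda(\Gamma)\leq\lambda_0r^{-1/2}$ if $\Gamma$ contains a segment of length $r$. This gives \eqref{eq:asymp}.
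\end{proof}

\begin{rem}\label{rem:equal}
The limit in \eqref{eq:limit} also exists, and equals $\Lambda(\Gamma)$, in the following two cases. If $\oG\subset t\Gamma$ for all $t>1$, then mollification gives $\Lambda(\oG)\geq\Lambda(t\Gamma)=t^{-1/2}\Lambda(\Gamma)$. If every line meets $\partial\Gamma$ in a finite set, then $\lambda(\oG\cap\ell)=\lambda(\Gamma\cap\ell)$ for all $\ell$, because deleting finitely many points from an open subset of $\R$ does not change $\tilde H^{1/4}$ \cite[\S\S2.3--2.4]{CWH14}.
\end{rem}

\subsection{A fractal screen for which the limit does not exist}

We shall remove a Cantor set of parallel hyperplanes from an ellipsoid. Along one sequence of wavenumbers these hyperplanes lie close to the nodes of a standing wave and have no effect. Along another they have their full effect.

For bounded open $\Omega\subset\R^d$, $v\in\scrD(\R)$ and $\eps>0$, let $\cA(\Omega,v,\eps)$ be the set of $\phi\in\scrD(\Omega)$ whose support is disjoint from $(\supp u)\times\R^{d-1}$ for some $u$ with $\|u-v\|_{H^{-1/4}(\R)}\leq\eps$.

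\begin{lem}\label{lem:weak}
If $\phi_i\in\cA(\Omega,v,1/i)$ and $\phi_i\to\phi$ weakly in $H^{1/4}(\R^d)$, then $v(x_1)\phi(x)=0$ almost everywhere.
\end{lem}

\begin{proof}
Let $u_i$ correspond to $\phi_i$, and let $\psi\in\scrD(\R^d)$. The functions $g_i:=\int\phi_i\psi\,\rd x'$ are bounded in $H^{1/4}(\R)$, and $u_i$ annihilates $g_i$. Hence $|\int vg_i|\leq C/i$. In the limit, $\int v(x_1)\phi\psi\,\rd x=0$.
\end{proof}

Fix $\zeta\in\scrD(\R)$, positive on $(-1,1)$ and zero elsewhere, with $\int\zeta=1$. For integers $m\geq64$ put
\[
\delta:=m^{-1/3},\qquad\Pi_m(t):=\delta^{-1}\sum_{l\in\Z}\zeta\big((mt-l)/\delta\big).
\]

\begin{lem}\label{lem:comb}
For each $v\in\scrD(\R)$, $v\Pi_m\to v$ in $H^{-1/4}(\R)$ as $m\to\infty$.
\end{lem}

\begin{proof}
We have $\Pi_m(t)=\sum_la(\delta l)\re^{2\pi\ri lmt}$, where $a$ is a Schwartz function with $a(0)=1$. So $v\Pi_m-v$ has transform $\sum_{l\neq0}a(\delta l)\hat v(\tau-2\pi lm)$. Now $\sum_l|\hat v(\tau-2\pi lm)|\leq C$ and $\int(1+\tau^2)^{-1/4}|\hat v(\tau-y)|\,\rd\tau\leq C|y|^{-1/2}$, with $C$ depending on $v$. By Cauchy--Schwarz,
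\[
\|v\Pi_m-v\|^2_{H^{-1/4}}\leq C\sum_{l\neq0}|a(\delta l)|^2|lm|^{-1/2}\leq C(\delta m)^{-1/2}\to0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $B:=\{x:(2x_1-1)^2+|x'|^2/\rho^2<1\}$, where $0<\rho<1/2$ and $\lambda_0(3\rho)^{-1/2}\geq A$. If $d=1$ this means $B=(0,1)$.

\emph{Construction.} Let $v_0\in\scrD(\R)$ be positive on $(0,1)$ and zero elsewhere. There is $\eps_0>0$ such that
\begin{equation}\label{eq:eps0}
\cE(g)\geq2A\|g\|^2,\qquad g\in\cA((0,1),v_0,\eps_0).
\end{equation}
For otherwise Rellich's theorem and Lemma \ref{lem:weak}, in one dimension, would produce $g$ with $\|g\|=1$, $\supp g\subset[0,1]$ and $v_0g=0$.

Given $v_{j-1}$ and $\eps_{j-1}$, use Lemma \ref{lem:comb} to choose $m_j\geq64+j$ so that $v_j:=v_{j-1}\Pi_{m_j}$ satisfies $\|v_j-v_{j-1}\|_{H^{-1/4}}\leq\eps_{j-1}/2$. Put
\[
F_j:=\{x\in\overline B:v_j(x_1)=0\},\qquad\theta_j:=(1-2^{-j})\Lambda(F_j).
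\]
The compact set $F_j$ has interior points, so $0<\theta_j<\infty$. By Lemma \ref{lem:lower} we can choose $k_j\geq j$ such that $\tau:=\theta_jk_j^{-1/2}<1$ and, for $k=k_j$, $I(\phi)>\tau J(\phi)$ for all non-zero $\phi\in H^{1/2}_{F_j}$. We claim that, for some $0<\eps_j\leq\eps_{j-1}/2$,
\begin{equation}\label{eq:epsj}
I(\phi)\geq\tau J(\phi),\qquad\phi\in\cA(B,v_j,\eps_j),\quad k=k_j.
\end{equation}
If not, there are $\phi_i\in\cA(B,v_j,1/i)$ with $J(\phi_i)=1$ and $I(\phi_i)<\tau$. A subsequence converges weakly in $H^{1/2}$, and strongly in $L^2$, to some $\phi$ with $J(\phi)\leq1$. By Lemma \ref{lem:weak}, $\phi\in H^{1/2}_{F_j}$. By \eqref{eq:IJ} the form $J-I$ is continuous on $L^2$, so $J(\phi)-I(\phi)\geq1-\tau$. Hence $\phi\neq0$ and $I(\phi)\leq\tau J(\phi)$, a contradiction. This completes the inductive step.

The set $K:=\bigcap_j\supp v_j$ is compact and has measure zero. The $v_j$ converge in $H^{-1/4}$ to some $v$ with $\supp v\subset K$ and $\|v-v_j\|_{H^{-1/4}}\leq\eps_j$ for all $j\geq0$. We define
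\[
G:=(0,1)\setminus K,\qquad\Gamma:=\{x\in B:x_1\in G\}.
\]
Then $\oG=\overline B$, so $L=1$ and $\Lambda(\oG)=\lambda_0$. Also $\scrD(\Gamma)\subset\cA(B,v_j,\eps_j)$ for all $j$, and $\lambda(G)\geq2A$ by \eqref{eq:eps0}.

\emph{The upper limit.} Let $\ell$ be a line with unit direction $\omega$. If $|\omega_1|\geq1/2$, then $\Gamma\cap\ell$ lies in a copy of $G$ dilated by a factor of at most $2$. Otherwise it lies in an interval of length $3\rho$. Hence $\Lambda(\Gamma)\geq A$.

Next we show that $\Lambda(F_j)\geq\Lambda(\Gamma)$. If $\omega_1\neq0$, then $F_j\cap\ell$ is a finite union of compact intervals and points. Its interior in $\ell$ lies in $B$, by strict convexity, and there $x_1\notin\supp v_j$. So $\lambda(F_j\cap\ell)\geq\lambda(\Gamma\cap\ell)$. If $\omega_1=0$ and $\overline B\cap\ell$ has length $r>0$, then $\Gamma$ contains parallel chords of length arbitrarily close to $r$, because $G$ is dense in $(0,1)$. So $\lambda(F_j\cap\ell)\geq\lambda_0r^{-1/2}\geq\Lambda(\Gamma)$.

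It now follows from \eqref{eq:epsj} and \eqref{eq:bI} that $\sqrt{8k_j}\,\gamma_{k_j}(\Gamma)\geq(1-2^{-j})\Lambda(\Gamma)$. In view of \eqref{eq:limit}, the upper limit is $\Lambda(\Gamma)$.

\emph{The lower limit.} Take a real $g\in\scrD((0,1))$ with $\|g\|=1$, and $f=g(x_1)h(x')\in\scrD(B)$ as in the proof of Theorem \ref{thm:limit}. The relations \eqref{eq:test} also hold for $\phi_k:=\sqrt2f\sin kx_1$, since the cross terms between $\re^{\ri kx_1}f$ and $\re^{-\ri kx_1}f$ decay faster than any power of $k$. Let $m=m_j$, $\delta=m^{-1/3}$ and $k=\pi m$. Fix $\chi\in\scrD((-2,2))$ equal to $1$ near $[-1,1]$, and set
\[
\psi_k(x):=\phi_k(x)\sum_{l\in\Z}\chi\big((mx_1-l)/\delta\big).
\]
Since $K\subset\supp\Pi_m$, we have $\phi_k-\psi_k\in\scrD(\Gamma)$. The support of $\psi_k$ has measure $O(\delta)$, and on it $|\psi_k|\leq C\delta$ and $|\nabla\psi_k|\leq Ck$. Therefore
\[
I(\psi_k)\leq J(\psi_k)\leq k\|\psi_k\|^2+\|\psi_k\|\,\|\nabla\psi_k\|\leq Ck\delta^2=o(k^{1/2}).
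\]
Since $|b(\phi,\psi)|\leq\frac12I(\phi)^{1/2}I(\psi)^{1/2}$, the limits in \eqref{eq:test} remain valid for $\phi_k-\psi_k$ as $j\to\infty$. So the lower limit is at most $\cE(g)$ for every such $g$, hence at most $\lambda_0$. By \eqref{eq:limit} it equals $\lambda_0$.
\end{proof}

\section{Estimates independent of the diameter}
\label{sec:Xray}

In this section $d=2$ and all constants are absolute.

\begin{lem}\label{lem:tubes}
Let $N\geq2$ and $0<\theta\leq1$. Let $\Gamma\subset\R^2$ be open, with $M$ as in Theorem \ref{thm:xray}, and suppose that $|\Gamma\cap R|\leq\theta|R|$ for every $1\times N$ rectangle $R$, of any position and orientation. If $u\in L^2(\R^2)$ and $\hat u$ is supported in the annulus $\big||\xi|-N\big|\leq1/N$, then
\[
\int_\Gamma|u|^2\leq C\Big(\theta\log\big(2+\min\{N,M/\theta\}\big)\Big)^{1/2}\|u\|^2.
\]
\end{lem}

\begin{proof}
Let $w$ be the indicator function of $\Gamma$, and let $\|f\|_*^2:=\sup_R|R|^{-1}\int_R|f|^2$, the supremum being over all $1\times N$ rectangles. This defines a translation-invariant norm, and $\|w\|_*^2\leq\theta$.

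\emph{Step 1: decomposition.} By cutting the annulus into seven sectors and rotating, we may assume that $\hat u$ vanishes unless $0\leq\arg\xi<1$. For real $p$ put $\omega_p:=(\cos(p/N),\sin(p/N))$ and $\xi_p:=N\omega_p$. Write $u=\sum_pu_p$, summed over the integers $0\leq p<N$, where $\hat u_p$ is the restriction of $\hat u$ to $p\leq N\arg\xi<p+1$.

For a rectangle $U$ centred at $0$, let $D_U$ be a linear map taking $U$ onto the centred unit square. Let $R_p$ be the centred $1\times N$ rectangle with long side parallel to $\omega_p$, and put $\Psi_p(x):=N^{-1}(1+|D_{R_p}x|)^{-3}$. On $\supp\hat u_p$ we have
\begin{equation}\label{eq:cap}
|(\xi-\xi_p)\cdot\omega_p|\leq C/N,\qquad|(\xi-\xi_p)\cdot\omega_p^\perp|\leq C.
\end{equation}
So $u_p$ is reproduced by convolution with a kernel bounded by $C\Psi_p$. This gives the first of the estimates
\begin{equation}\label{eq:const}
|u_p|^2\leq C\,\Psi_p*|u_p|^2,\qquad\Psi_p*|f|^2\leq C\|f\|_*^2;
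\end{equation}
the second follows on tiling the plane by translates of $R_p$. By \eqref{eq:const}, the terms with $|p-q|\leq1$ contribute at most $C\theta\|u\|^2$ to $\int w|u|^2=\sum_{p,q}\int wu_p\overline{u_q}$.

Every other pair $(p,q)$ lies in exactly one product $\tau\times\tau'$ of dyadic blocks of integers, of a common length $m=2^j\geq1$, which are not adjacent but have adjacent parents. We retain in each block only the indices in $[0,N)$. For $p\in\tau$ and $q\in\tau'$ we have $m<|p-q|<4m$, so that $m\leq N$. Each $\tau$ is paired with at most three $\tau'$. Put $u_\tau:=\sum_{p\in\tau}u_p$. The transform of $u_\tau\overline{u_{\tau'}}$ is supported in an annulus $c_1m\leq|\eta|\leq C_1m$. Fix a radial Schwartz function $K$ whose Fourier multiplier equals $1$ on $c_1\leq|\eta|\leq C_1$ and is compactly supported away from $0$. With $K_j:=4^jK(2^j\cdot)$ and $w_j:=K_j*w$, we then have
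\[
\int wu_\tau\overline{u_{\tau'}}=\int w_ju_\tau\overline{u_{\tau'}}.
\]

\emph{Step 2: one pair of blocks.} We show that
\begin{equation}\label{eq:pair}
\Big|\int w_ju_\tau\overline{u_{\tau'}}\Big|\leq C\sum_{p\in\tau\cup\tau'}\int|u_p|^2\big(\Psi_p*|w_j|^2\big)^{1/2}.
\end{equation}
Fix $p_0\in\tau$. Let $U$ be the centred $1\times(N/m)$ rectangle whose side of length $N/m$ is parallel to $\omega_{p_0}$, and let
\[
U^*:=\{\eta:|\eta\cdot\omega_{p_0}|\leq m/N,\ |\eta\cdot\omega_{p_0}^\perp|\leq1\}.
\]
For $p\in\tau\cup\tau'$ the angle between $\omega_p$ and $\omega_{p_0}$ is at most $4m/N$. Hence $U\subset CR_p$ and, by \eqref{eq:cap}, $\supp\hat u_p\subset\xi_p+CU^*$. Fix a Schwartz function $\psi\geq0$ with $\int\psi^3=1$ and $\hat\psi$ supported in the unit disc, and put $\psi_y(x):=\psi(D_U(x-y))$. The transform of $\psi_yu_p$ is again supported in $\xi_p+CU^*$. It follows that $\|\psi_yu_p\|_\infty^2\leq C|U|^{-1}\|\psi_yu_p\|^2$, and that the transform of $\psi_y^2u_p\overline{u_q}$ is supported in $\xi_p-\xi_q+CU^*$.

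These last sets have bounded overlap as $(p,q)$ ranges over $\tau\times\tau'$. Indeed, if the sets for $(p,q)$ and $(p',q')$ meet, then $(\xi_p-\xi_{p'})-(\xi_q-\xi_{q'})\in CU^*$. Take the scalar product with $\omega_{(q+q')/2}$, which is orthogonal to $\xi_q-\xi_{q'}$. This gives
\[
2N\Big|\sin\frac{p-p'}{2N}\Big|\,\Big|\sin\frac{p+p'-q-q'}{2N}\Big|\leq\frac{Cm}N.
\]
The argument of the second sine has modulus between $m/N$ and $1$, so $|p-p'|\leq C$. Similarly $|q-q'|\leq C$. By Plancherel's theorem, therefore,
\[
\|\psi_y^2u_\tau\overline{u_{\tau'}}\|^2\leq C\sum_{p\in\tau,\,q\in\tau'}\|\psi_yu_p\|_\infty^2\|\psi_yu_q\|^2\leq\frac C{|U|}\Big(\sum_{p\in\tau\cup\tau'}\|\psi_yu_p\|^2\Big)^2.
\]
Let $\Phi(x):=|U|^{-1}(1+|D_Ux|)^{-6}$, so that $\psi_y(x)^2\leq C|U|\Phi(x-y)$. Since $|U|^{-1}\int\psi_y(x)^3\,\rd y=1$,
\begin{align*}
\Big|\int w_ju_\tau\overline{u_{\tau'}}\Big|&\leq\frac1{|U|}\int\|\psi_yw_j\|\,\|\psi_y^2u_\tau\overline{u_{\tau'}}\|\,\rd y
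\leq C\sum_{p\in\tau\cup\tau'}\int\big(\Phi*|w_j|^2\big)^{1/2}\,\big(\Phi*|u_p|^2\big)\\
&\leq C\sum_{p\in\tau\cup\tau'}\int|u_p|^2\big(\Psi_p*\Phi*\Phi*|w_j|^2\big)^{1/2}.
\end{align*}
The last step uses \eqref{eq:const}, Fubini's theorem and Cauchy--Schwarz. As $U\subset CR_p$, we have $\Psi_p(x-y)\leq C\Psi_p(x)(1+|D_Uy|)^3$, and so $\Psi_p*\Phi\leq C\Psi_p$. This proves \eqref{eq:pair}.

\emph{Step 3: summation over scales.} Summing \eqref{eq:pair} over all pairs of blocks gives
\begin{equation}\label{eq:sum}
\int w|u|^2\leq C\|u\|^2\Big(\theta+\sup_{p,x}\sum_{1\leq2^j\leq N}\big(\Psi_p*|w_j|^2\big)^{1/2}(x)\Big).
\end{equation}
Let $S:=(\sum_{j\geq0}|w_j|^2)^{1/2}$. We claim that $\|S\|_*\leq C\theta^{1/2}$. Given a $1\times N$ rectangle $R$, split $w$ into its parts inside and outside the concentric rectangle $3R$. By Plancherel's theorem the square function of the first part has squared $L^2$ norm at most $C\theta|R|$. For $|x|\geq1$ we have $\sum_{j\geq0}|K_j(x)|\leq C|x|^{-3}$. So on $R$ the square function of the second part is at most $C\,H*w$, where $H(x):=(1+|x|)^{-3}$. Since $\|H*w\|_*\leq\|H\|_{L^1}\|w\|_*$, the claim follows. By Cauchy--Schwarz and \eqref{eq:const}, for any integer $j_0\geq1$, the terms with $j<j_0$ in \eqref{eq:sum} add up to at most $C(j_0\theta)^{1/2}$.

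Suppose now that $M<\infty$, and let $0\neq h\in\R^2$. On each line parallel to $h$, the functions $w(\cdot-h)$ and $w$ differ on a set of measure at most $2M|h|$. The lines of this family which meet $R$ fill a strip of width at most $2N$. So $\|w(\cdot-h)-w\|_*^2\leq4M|h|$. Since $\int K=0$, it follows that
\[
\|w_j\|_*\leq\int|K_j(h)|\,(4M|h|)^{1/2}\,\rd h\leq C(2^{-j}M)^{1/2}.
\]
Take $j_0:=\lceil\log_2(2+\min\{N,M/\theta\})\rceil$. Then either \eqref{eq:sum} has no terms with $j\geq j_0$, or $2^{j_0}\geq M/\theta$ and those terms add up to at most $C\theta^{1/2}$. This proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:xray}]
Put $\kappa:=kX$ and $\mathcal L:=\log(2+\min\{\kappa,M\})$. For a constant $B\geq2$, to be chosen, let
\[
N:=(4+B\kappa\mathcal L)^{1/2},\qquad\theta:=1/(B\mathcal L).
\]
Scaling leaves $\kappa$, $M$ and $\gamma_k$ unchanged, so we may assume that $k=N$, and then $X=\kappa/N$. Integrating along lines parallel to its long side, we see that each $1\times N$ rectangle $R$ satisfies $|\Gamma\cap R|/|R|\leq\kappa/N^2\leq\theta$. By considering the cases $\kappa\leq M$ and $M\leq\kappa$ in turn, we find that
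\[
\theta\log\big(2+\min\{N,M/\theta\}\big)\leq\frac{C(\mathcal L+\log B)}{B\mathcal L}\leq\frac{C\log B}B.
\]
Let $\mathcal P$ be the Fourier projection onto the annulus in Lemma \ref{lem:tubes}. By that lemma we can fix $B$, an absolute constant, so that $\|1_\Gamma\mathcal P\|^2_{L^2\to L^2}\leq1/2$. Taking adjoints, $\|\mathcal P\phi\|^2\leq\|\phi\|^2/2$ for every $\phi\in\tilde H^{1/2}(\Gamma)$. Outside the annulus, $|Z|^2=\big||\xi|-N\big|(|\xi|+N)\geq1$. Hence $I(\phi)\geq\|\phi\|^2/2$, and \eqref{eq:IJ} gives $J(\phi)\leq(1+2\sqrt2N)I(\phi)$. With \eqref{eq:bI} this proves \eqref{eq:xray}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AH} {\sc S.~Agmon and L.~H\"ormander}, {\em Asymptotic properties of solutions of differential equations with simple characteristics}, J. Analyse Math., 30 (1976), pp.~1--38.
\bibitem{Ca} {\sc H.~Cairo}, {\em A counterexample to the Mizohata--Takeuchi conjecture}, arXiv:2502.06137, 2025.
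\bibitem{CIW} {\sc A.~Carbery, M.~Iliopoulou, and H.~Wang}, {\em Some sharp inequalities of Mizohata--Takeuchi-type}, arXiv:2302.11877, 2023.
\bibitem{CWH14} {\sc S.~N. Chandler-Wilde and D.~P. Hewett}, {\em Acoustic scattering by fractal screens: mathematical formulations and wavenumber-explicit continuity and coercivity estimates}, arXiv:1401.2805, 2014 (corrected 2015).
\bibitem{CWH15} {\sc S.~N. Chandler-Wilde and D.~P. Hewett}, {\em Wavenumber-explicit continuity and coercivity estimates in acoustic scattering by planar screens}, Integr. Equ. Oper. Theory, 82 (2015), pp.~423--449; arXiv:1407.6863.
\bibitem{CWS} {\sc S.~N. Chandler-Wilde and S.~Sadeghi}, {\em Integral equation methods for scattering by general compact obstacles: wavenumber-explicit estimates}, arXiv:2601.19456, 2026.
\bibitem{Fe} {\sc C.~Fefferman}, {\em A note on spherical summation multipliers}, Israel J. Math., 15 (1973), pp.~44--52.
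\bibitem{GJM} {\sc W.~Green, B.~Jaye, and M.~Mitkovski}, {\em Uncertainty principles associated to sets satisfying the geometric control condition}, arXiv:1912.05077, 2019.
\bibitem{GWZ} {\sc L.~Guth, H.~Wang, and R.~Zhang}, {\em A sharp square function estimate for the cone in $\R^3$}, Ann. of Math., 192 (2020), pp.~551--581.
\bibitem{HD} {\sc T.~Ha-Duong}, {\em On the boundary integral equations for the crack opening displacement of flat cracks}, Integr. Equ. Oper. Theory, 15 (1992), pp.~427--453.
\bibitem{HWZ} {\sc J.~Hao, R.~Wang, and R.~Zhang}, {\em Global Mizohata--Takeuchi for indicator weights of bounded complexity in $\R^2$}, arXiv:2610.27659, 2026.
\bibitem{Ka} {\sc R.~Kaufman}, {\em On the theorem of Jarn\'ik and Besicovitch}, Acta Arith., 39 (1981), pp.~265--267.
\bibitem{Kw} {\sc M.~Kwa\'snicki}, {\em Eigenvalues of the fractional Laplace operator in the interval}, J. Funct. Anal., 262 (2012), pp.~2379--2402; arXiv:1012.1133.
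\bibitem{McL} {\sc W.~McLean}, {\em Strongly Elliptic Systems and Boundary Integral Equations}, Cambridge University Press, 2000.
\bibitem{TVV} {\sc T.~Tao, A.~Vargas, and L.~Vega}, {\em A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc., 11 (1998), pp.~967--1000.
\end{thebibliography}
\end{document}
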